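# Sharp length-explicit stability estimates for Helmholtz problems in leaky circular and helical waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Helmholtz equation in a long coiled waveguide with an impedance condition on the hull and a transparent condition at the outlet. For the circularly bent slab, Demkowicz, Halla and Melenk bounded the stability constant by the $J$-th power of a function growing at most linearly in the length, where $J$ is the length of the longest modal Jordan chain. We determine this constant from above and below, up to numerical factors and for all values of the parameters. In particular, the exponent $J$ can be replaced by one, although we show that Jordan chains of every length occur. For step index profiles we obtain an explicit bound that is linear in both frequency and length. The analysis rests on a resolvent estimate valid for cross sections of any dimension, and it allows for a heterogeneous inlet region. Finally, we treat helical waveguides, whose modal eigenvalue problem is quadratic, and find the exact order of their stability constant in the length and in the impedance constant.

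## 1 Introduction

The stability constant of a waveguide problem enters the design of discretizations for very long optical fibers, so its dependence on the length is of practical interest [11, 12]. A linear bound for straight lossless waveguides was proved in [11]. The straight slab with an impedance wall was treated in [5].

The closest work to ours is that of Demkowicz, Halla and Melenk [6]. For a circularly bent slab of angular length $L=\theta_{\max}>c_0$ they show [6, Thm. 5.6]
$$
\|u\|_{H^1}\le C\big(2+\min\{C_\beta,C'_\beta L\}\big)^{J}\,\|f\|_{(H^1_{\Gamma_{\rm in}})'} . \tag{1.1}
$$
Here $J$ is the maximal length of a modal Jordan chain, $C_\beta$ is large in applications, and $C$ depends in an unspecified way on the radii, the frequency, the refractive index and the impedance constant. The proof expands $u$ in a Riesz basis of root vectors and needs the eigenvalue gaps of a one-dimensional cross section. The more realistic helical geometry leads to a quadratic eigenvalue problem [7] and is not covered.

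We prove the following.

- For the problem of [6], we give a formula in terms of the propagation constants that equals the stability constant up to numerical factors (Theorem 5.3). It implies (1.1) with exponent $1$ and an explicit $C$.
- For circular waveguides with any cross section, we give such a formula in terms of the transversal resolvent (Theorem 4.3). It yields linear bounds with explicit constants (Corollaries 4.4 and 4.5).
- For helical waveguides with impedance constant $\varsigma\le\varsigma_0$, the stability constant is of exact order $\min\{L^m,1/\varsigma\}$ (Theorem 7.1). The integer $m$ is determined by the *lossless* modal problem.

The constants in the last result are not explicit in the frequency, and we do not treat Maxwell's equations.

Several ideas come from earlier work. Royer [13] used resolvent bounds in place of a Riesz basis to study energy decay in dissipative waveguides. Davies and Simon [4] showed that the resolvent of an $n\times n$ matrix, outside the interior of its numerical range, is bounded by $Cn$ times the *first* power of the inverse distance to the spectrum. Lemma 5.1 combines their use of a Schur basis with Livšic's triangular model (see [1, Sec. 2]). Section 7 uses a difference quotient version of Rellich's identity.

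Section 2 states the problem and Section 3 constructs the transparent boundary condition. Section 4 treats circular waveguides, and Section 5 expresses the result through the modes. Section 6 adds a heterogeneous region, and Section 7 deals with helical waveguides. Appendix A constructs Jordan chains of any length for a given real impedance constant.

*Notation:* Forms are antilinear in the second argument. We regard functions of $(x,\theta)$ as vector-valued functions of $\theta$ and write $u'=\partial_\theta u$. The symbols $\lesssim$ and $\sim$ hide positive constants.

## 2 Formulation of the problem

Let $\Sigma\subset\mathbb R^d$ be a bounded, connected Lipschitz domain and $\Omega_L:=\Sigma\times(0,L)$. The following data are independent of $\theta$:

- a real symmetric, uniformly positive definite $(d+1)\times(d+1)$ matrix $A$, Lipschitz continuous on $\overline\Sigma$;
- a real function $q\in L^\infty(\Sigma)$;
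- a weight $0\le\sigma\in L^\infty(\partial\Sigma)$, positive a.e. on a nonempty open subset of $\partial\Sigma$;
- an impedance constant $\varsigma>0$.

Let $V:=H^1(\Sigma)$ and $H:=L^2(\Sigma;A_{\theta\theta}\,dx)$. We write $(\cdot,\cdot)$, $\|\cdot\|$ for the inner product and norm of $H$, and $(\cdot,\cdot)_0$, $\|\cdot\|_0$ for those of $L^2(I;H)$, where $I$ is an interval. Set
$$
a_I(u,v):=\int_{\Sigma\times I}A\nabla u\cdot\nabla\bar v-(qu,v)_0+i\varsigma\int_I b(u,v)\,d\theta,\qquad b(\phi,\psi):=\int_{\partial\Sigma}\sigma\phi\bar\psi .
$$

We have three configurations in mind, with frequency $\omega$ and real refractive index $\mathfrak n$.

*The bent slab.* Here $\Sigma=(r_1,r_2)$, $A=\operatorname{diag}(r,r^{-1})$, $q=\omega^2r^2\mathfrak n$, $\sigma(r_1)=0$ and $\sigma(r_2)=\omega r_2$. This is the variational problem [6, (2.3)].

*Helical waveguides.* Let $\overline\Sigma\subset\{(r,y):r>0\}$ and use the coordinates $(r\cos\theta,r\sin\theta,y+p\theta)$. Then $q=\omega^2r^2\mathfrak n$ and
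$$
A\nabla u\cdot\nabla\bar u=r|\partial_ru|^2+r|\partial_yu|^2+r^{-1}|\partial_\theta u-p\,\partial_yu|^2 .
$$

*Circular waveguides.* We use this name whenever $A$ does not couple $\partial_\theta$ with the transversal derivatives. It includes the bent slab and the case $p=0$.

For $L\in(0,\infty]$ let $X_L:=\{u\in H^1(\Omega_L):u(0)=0\}$. Fix $k>0$ with $k^2\ge\|q\|_{L^\infty}$, and equip $X_L$ with the norm
$$
\|u\|_{1,k}^2:=\int_{\Omega_L}A\nabla u\cdot\nabla\bar u+k^2\|u\|_0^2 .
$$
It is equivalent to the $H^1$-norm, uniformly in $L$. Given $L<\infty$ and $f\in X_L'$, we seek $u\in X_L$ with
$$
a_L(u,v):=a_{(0,L)}(u,v)-\langle\operatorname{DtN}u(L),v(L)\rangle=f(v)\qquad\forall v\in X_L, \tag{2.1}
$$
where $\operatorname{DtN}$ is defined in Section 3. Our aim is to bound, from both sides, the stability constant
$$
\mathcal C(L):=\sup_{f\ne0}\ \|u\|_{1,k}\big/\|f\|_{X_L'} .
$$

## 3 The modal pencil and the DtN-operator

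The ansatz $u=e^{i\zeta\theta}\phi$ leads to the operators $P_\varsigma(\zeta)=P_0(\zeta)+i\varsigma B:V\to V'$, where $\langle B\phi,\psi\rangle=b(\phi,\psi)$ and
$$
\langle P_0(\zeta)\phi,\psi\rangle:=\int_\Sigma A(\nabla\phi,i\zeta\phi)\cdot(\nabla\bar\psi,-i\zeta\bar\psi)\,dx-(q\phi,\psi).
$$
For $\xi\in\mathbb R$ let $\|\phi\|_\xi^2:=\|\phi\|_V^2+\xi^2\|\phi\|^2$, with dual norm $\|\cdot\|_{\xi,*}$. Ellipticity gives
$$
\operatorname{Re}\langle P_\varsigma(\zeta)\phi,\phi\rangle\ge c\|\phi\|_\xi^2-C\|\phi\|^2,\qquad \xi=\operatorname{Re}\zeta,\quad|\operatorname{Im}\zeta|\le1. \tag{3.1}
$$
So in this strip $P_\varsigma(\zeta)$ is Fredholm of index zero, and it is coercive for large $|\xi|$.

We use the unique continuation principle [9, Sec. 17.2]. It concerns scalar second order elliptic equations on a connected open set, with real Lipschitz principal coefficients and bounded lower order coefficients. It states that an $H^1_{\rm loc}$-solution vanishing on a nonempty open subset is zero. By extension by zero, the same holds if the trace and the conormal derivative vanish on an open piece of the boundary.

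**Lemma 3.1.** *Uniformly in $\xi\in\mathbb R$ and $\varsigma\ge0$,*
$$
\|\phi\|_\xi^2\lesssim\|P_\varsigma(\xi)\phi\|_{\xi,*}^2+(1+\varsigma^2)\,b(\phi,\phi)\qquad\forall\phi\in V. \tag{3.2}
$$
*For fixed $\varsigma>0$, the operators $P_\varsigma(\xi)$ are invertible, uniformly in $\xi\in\mathbb R$ with respect to these norms.*

*Proof.* Since $\|B\phi\|^2_{\xi,*}\lesssim b(\phi,\phi)$, it suffices to prove (3.2) for $\varsigma=0$. By (3.1) we may restrict $\xi$ to a compact set. If (3.2) fails, there are $\xi_j\to\xi$ and $\phi_j\rightharpoonup\phi$ with $\|\phi_j\|_V=1$, $P_0(\xi_j)\phi_j\to0$ and $b(\phi_j,\phi_j)\to0$. Then $\phi\neq0$ by (3.1) and the compactness of $V\subset H$. But $P_0(\xi)\phi=0$ and $b(\phi,\phi)=0$, which contradicts unique continuation.

The second claim follows from (3.2) and $\varsigma b(\phi,\phi)=\operatorname{Im}\langle P_\varsigma(\xi)\phi,\phi\rangle$. ∎

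**Lemma 3.2.** *The forms $a_{\mathbb R}$ on $H^1(\Sigma\times\mathbb R)$ and $a_{(0,\infty)}$ on $X_\infty$ induce isomorphisms onto the dual spaces.*

*Proof.* For $a_{\mathbb R}$, apply the Fourier transform in $\theta$ and Lemma 3.1.

If $a_{(0,\infty)}(u,\cdot)=0$ on $X_\infty$, then $\int b(u,u)\,d\theta=0$, so $u=0$ by unique continuation. Suppose next that $\|u_j\|_{H^1}=1$ and $a_{(0,\infty)}(u_j,\cdot)\to0$ in $X_\infty'$. By injectivity $u_j\rightharpoonup0$, hence $u_j\to0$ in $L^2(\Omega_3)$. Test with $\chi_1u_j$, where $\chi_1\ge0$ is a cutoff equal to $1$ for $\theta\le2$ and to $0$ for $\theta\ge3$. The real part gives $u_j\to0$ in $H^1(\Omega_2)$.

Now let $\chi_2$ be a cutoff equal to $0$ for $\theta\le1$ and to $1$ for $\theta\ge2$. Then
$$
|a_{\mathbb R}(\chi_2u_j,v)-a_{(0,\infty)}(u_j,\chi_2v)|\lesssim\|u_j\|_{H^1(\Omega_2)}\|v\|_{H^1}.
$$
The first part gives $\chi_2u_j\to0$ in $H^1$, a contradiction. So the operator is bounded below. Its adjoint is injective because $a_I(u,v)=a_I(\bar v,\bar u)$. ∎

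For $g\in H^{1/2}(\Sigma)$, let $\mathcal Eg\in H^1(\Omega_\infty)$ be the unique function with trace $g$ at $\theta=0$ and $a_{(0,\infty)}(\mathcal Eg,\cdot)=0$ on $X_\infty$. We define
$$
\langle\operatorname{DtN}g,v(0)\rangle:=-a_{(0,\infty)}(\mathcal Eg,v),\qquad v\in H^1(\Omega_\infty).
$$
For the bent slab this is the operator of [6, Sec. 5.2]. Indeed, the outgoing solutions used there decay exponentially, so the two bounded operators agree on the dense span of the root vectors.

Continue $u\in X_L$ beyond $L$ by the translate of $\mathcal Eu(L)$. Then (2.1) is equivalent to
$$
u\in X_\infty,\qquad a_{(0,\infty)}(u,v)=f(v|_{\Omega_L})\quad\forall v\in X_\infty . \tag{3.3}
$$
In particular, (2.1) is well posed.

## 4 Stability analysis for circular waveguides

In Sections 4–6 the waveguide is circular. Then $P_\varsigma(\zeta)=T+\zeta^2$. As an operator in $H$, $T$ has compact resolvent, and its numerical range lies in $\{\operatorname{Re}\lambda\ge-k^2,\ \operatorname{Im}\lambda\ge0\}$. Together with Lemma 3.1, this shows that
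$$
R(z):=(T+z)^{-1}
$$
exists for $\operatorname{Im}z>0$ and for $z\ge0$.

The function $\rho(z):=\inf_{\|\phi\|=1}\|(T+z)\phi\|$ equals $\|R(z)\|^{-1}$ at these points. It is Lipschitz continuous with constant $1$, and
$$
\rho(z)\ge\max\{\operatorname{Im}z,\ \operatorname{Re}z-k^2,\ \rho(\operatorname{Re}z)\}\qquad\text{for }\operatorname{Im}z\ge0 . \tag{4.1}
$$
The last of these bounds follows by expanding $\|(T+\operatorname{Re}z)\phi+i(\operatorname{Im}z)\phi\|^2$.

### 4.1 Reduction to an $L^2$-estimate

**Lemma 4.1.** *We have $\operatorname{Re}\langle\operatorname{DtN}g,g\rangle\le0$ for all $g\in H^{1/2}(\Sigma)$. Consequently,*
$$
\operatorname{Re}a_L(u,u)\ge\|u\|_{1,k}^2-2k^2\|u\|_0^2\qquad\forall u\in X_L. \tag{4.2}
$$

*Proof.* For $w\in(H^{1/2}(\Sigma))'$, let $u_w$ solve $a_{\mathbb R}(u_w,v)=2\langle w,v(0)\rangle$ for all $v$. If $w=-\operatorname{DtN}g$, then $u_w$ is the even extension of $\mathcal Eg$. So it suffices to show $\operatorname{Re}\langle w,u_w(0)\rangle\ge0$, and by density we may take $w\in H$.

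The Fourier transform gives $u_w(0)=\frac2\pi\int_0^\infty R(\xi^2)w\,d\xi$. Let $0<\vartheta<\pi/2$. By (4.1), $\|R(\zeta^2)\|=O(|\zeta|^{-2})$ in the sector $0\le\arg\zeta\le\vartheta$, so we may rotate the path:
$$
e^{-i\vartheta}(u_w(0),w)=\frac2\pi\int_0^\infty\big(R(e^{2i\vartheta}s^2)w,w\big)\,ds .
$$
The integrand has nonpositive imaginary part. Letting $\vartheta\to\pi/2$ proves the claim. ∎

Let $\mathcal C_0(L)$ be the norm of the solution operator of (2.1) in $L^2(0,L;H)$.

**Lemma 4.2.** $\ \max\{1,k^2\mathcal C_0(L)\}\le\mathcal C(L)\le2+3k^2\mathcal C_0(L)$.

*Proof.* Put $t:=k^2\mathcal C_0(L)$. From $k\|v\|_0\le\|v\|_{1,k}$ we get $\mathcal C(L)\ge t$. For $u\in C_c^\infty(\Omega_L)$ we have $|a_L(u,v)|\le\|u\|_{1,k}\|v\|_{1,k}$, so $\mathcal C(L)\ge1$.

Let $\|f\|_{X_L'}=1$. By (4.2), the problem $a_L(u_+,v)+2k^2(u_+,v)_0=f(v)$ has a solution with $\|u_+\|_{1,k}\le1$. The difference $w=u-u_+$ solves (2.1) with the load $2k^2u_+$, whose $L^2$-norm is at most $2k$. Hence $k\|w\|_0\le2t$, and (4.2) gives $\|w\|_{1,k}^2\le4t+8t^2\le(1+3t)^2$. ∎

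### 4.2 The two-sided estimate

The next theorem says that a finite length acts like an imaginary part $1/L$ of the wavenumber. Set
$$
\Gamma_L:=\{\xi+i/L:\ \xi\ge1/L\},\qquad M(L):=\sup_{\zeta\in\Gamma_L}\|(T+\zeta^2)^{-1}\| .
$$

**Theorem 4.3.** *For every circular waveguide and every $L>0$,*
$$
\max\Big\{1,\frac{k^2M(L)}{14}\Big\}\le\mathcal C(L)\le2+27\,k^2M(L).
$$

*Proof.* Write $\epsilon=1/L$ and $M=M(L)$. By Lemma 4.2 it suffices to show $M/14\le\mathcal C_0(L)\le9M$.

*Step 1 (deformation of the path):* For $f\in L^2(0,L;H)$, the sine transform $\tilde f(\zeta)=\sqrt{2/\pi}\int_0^L\sin(\zeta\theta)f(\theta)\,d\theta$ is entire. The sine transform diagonalizes (3.3). Hence, for $v\in L^2(0,L;H)$,
$$
(u,v)_0=\int_0^\infty\big(R(\zeta^2)\tilde f(\zeta),\tilde v(\bar\zeta)\big)\,d\zeta .
$$
The integrand is holomorphic near the set $\{0\le\operatorname{Im}\zeta\le\min(\epsilon,\operatorname{Re}\zeta)\}$ and is $O(|\zeta|^{-2})$ there. We replace the path by the segment from $0$ to $(1+i)\epsilon$, followed by $\Gamma_L$.

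*Step 2 (upper bound):* We have
$$
\sin((\xi\pm i\epsilon)\theta)=\sin(\xi\theta)\cosh(\epsilon\theta)\pm i\cos(\xi\theta)\sinh(\epsilon\theta).
$$
Plancherel's theorem therefore gives $\|\tilde f(\cdot\pm i\epsilon)\|_{L^2(0,\infty;H)}\le e\|f\|_0$. So $\Gamma_L$ contributes at most $e^2M\|f\|_0\|v\|_0$.

On the segment, $\zeta=(1+i)s$ with $0<s\le\epsilon$. Since $|\sin((1\pm i)t)|^2\le3t^2$ on $[0,1]$, we have $\|\tilde f((1\pm i)s)\|^2\le s^2L^3\|f\|_0^2$. For $0<y<Y$, (4.1) implies
$$
\rho(iY)\le\rho(iy)+Y-y\le\frac Yy\,\rho(iy).
$$
Hence $s^2\|R(2is^2)\|\le\epsilon^2\|R(2i\epsilon^2)\|\le\epsilon^2M$, and the segment contributes at most $\sqrt2M\|f\|_0\|v\|_0$. Finally, $e^2+\sqrt2<9$.

*Step 3 (lower bound):* The function $\chi(s):=\sin^2(\pi s)$ satisfies
$$
\int_0^1\chi^2=\frac38,\qquad\int_0^1(\chi')^2=\frac{\pi^2}2,\qquad\int_0^1(\chi'')^2=2\pi^4 . \tag{4.3}
$$
Let $\zeta=\xi+i\epsilon\in\Gamma_L$, let $\phi\in\operatorname{D}(T)$ with $\|\phi\|=1$, and put $p(\theta):=\chi(\epsilon\theta)e^{i\xi\theta}$. Both $p$ and $p'$ vanish at $0$ and $L$. So $u=p\phi$ solves (2.1) with $f=p\,(T+\zeta^2)\phi-(p''+\zeta^2p)\phi$. Here
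$$
p''+\zeta^2p=e^{i\xi\theta}\big[\epsilon^2(\chi''-\chi)+2i\xi\epsilon(\chi'+\chi)\big](\epsilon\theta).
$$
By (4.3) and $\epsilon\le\xi$, we get $\|p''+\zeta^2p\|_{L^2}\le13\cdot2\xi\epsilon\,\|p\|_{L^2}$. By (4.1), $2\xi\epsilon\le\|(T+\zeta^2)\phi\|$. Thus $\|f\|_0\le14\|(T+\zeta^2)\phi\|\,\|u\|_0$. Take the infimum over $\phi$ and $\zeta$. ∎

### 4.3 Linear bounds with explicit constants

**Corollary 4.4.** *For every circular waveguide and every $L>0$,*
$$
\mathcal C(L)\le2+27\,k^2L\,\min\big\{L/2,\ \|T^{-1}\|^{1/2}\big\}.
$$

*Proof.* Let $\zeta=\xi+i/L\in\Gamma_L$. Then $\rho(\zeta^2)\ge2\xi/L\ge2/L^2$. If $4\xi^2\ge\rho(0)$, this also gives $\rho(\zeta^2)\ge\sqrt{\rho(0)}/L$. Otherwise $|\zeta|^2\le\rho(0)/2$, so $\rho(\zeta^2)\ge\rho(0)/2$. The geometric mean with $2/L^2$ again gives $\rho(\zeta^2)\ge\sqrt{\rho(0)}/L$. ∎

For the bent slab we pass to the variable $x=\ln(r/r_1)$. With $\ell:=\ln(r_2/r_1)$ and $h:=\omega\varsigma r_2$, we have $H=L^2(0,\ell)$ and
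$$
T\phi=-\phi_{xx}-q\phi,\qquad\phi_x(0)=0,\qquad\phi_x(\ell)+ih\phi(\ell)=0 . \tag{4.4}
$$
We combine Theorem 4.3 with a one-dimensional estimate of a known type, cf. [8].

**Corollary 4.5.** *Consider the bent slab with $\mathfrak n$ piecewise $C^1$ and $\inf\mathfrak n>0$. Let $k^2=\omega^2\sup(r^2\mathfrak n)$, and let $\ln Q$ be the total variation of $\ln(r^2\mathfrak n)$. Then, for all $\omega,\varsigma,L>0$,*
$$
\mathcal C(L)\le2+20\sqrt Q\;kL+54\,Q^2\Big(\frac hk+\frac kh\Big)k\ell .
$$

Neither $Q$ nor $h/k$ depends on $\omega$. For a thin, weakly guiding fiber, $Q$ is close to $1$.

*Proof.* Let $\zeta=\xi+i/L\in\Gamma_L$ and $\mu:=\operatorname{Re}\zeta^2\ge0$. If $\mu\ge k^2/(2Q)$, then $\rho(\zeta^2)\ge2\xi/L\ge\sqrt{2/Q}\,k/L$.

Otherwise $\mu\le q/2$, because $q\ge k^2/Q$. Then $\kappa:=\sqrt{q-\mu}$ lies between $k/\sqrt{2Q}$ and $k$, and the variation of $\ln\kappa$ is at most $\ln Q$. For a solution of $y_{xx}+\kappa^2y=0$ put $E_y:=\kappa^{-1}|y_x|^2+\kappa|y|^2$. On smooth pieces and across jumps, $\ln E_y$ varies by no more than $\ln\kappa$. Hence $E_y\le QE_y(\ell)$.

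Let $y_1$ be a real solution with $y_{1,x}(0)=0$ and $E_{y_1}(\ell)=1$. Let $y_2$ be the solution with $y_2(\ell)=1$ and $y_{2,x}(\ell)=-ih$. With $\kappa_\ell=\kappa(\ell)$ we have $E_{y_2}(\ell)=(h^2+\kappa_\ell^2)/\kappa_\ell$, and the Wronskian satisfies
$$
|W|^2=y_{1,x}(\ell)^2+h^2y_1(\ell)^2\ge\min\{\kappa_\ell^2,h^2\}/\kappa_\ell .
$$
The integral kernel of $R(\mu)$ is therefore bounded by
$$
\frac{\|y_1\|_\infty\|y_2\|_\infty}{|W|}\le\frac{Q}{\inf\kappa}\Big(\frac h{\kappa_\ell}+\frac{\kappa_\ell}h\Big)\le\frac{2Q^2}k\Big(\frac hk+\frac kh\Big).
$$
By (4.1), $\|R(\zeta^2)\|\le\|R(\mu)\|$, which is at most $\ell$ times this number. Now apply Theorem 4.3. ∎

## 5 Stability analysis in terms of the modes

In this section $T$ is the operator (4.4). Let $\lambda_n=-\beta_n^2$, with $\operatorname{Im}\beta_n>0$, be its eigenvalues, repeated according to algebraic multiplicity. We use two facts from [6, Lem. 3.1, Cor. 3.4]: no eigenvalue is real, and the root vectors are complete in $H$. Thus $\operatorname{Im}\lambda_n>0$ and $\operatorname{Re}\beta_n<0$.

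Let $N$ be the number of negative eigenvalues of (4.4) with $h=0$. This is the number of propagating modes of the lossless waveguide, and $N\le1+k\ell/\pi$. For $y:=\operatorname{Im}z>0$ put
$$
D(z):=\max_n\frac1{|\lambda_n+z|},\qquad S(z):=\sum_n\frac{\operatorname{Im}\lambda_n}{|\lambda_n+z|^2}.
$$

**Lemma 5.1.** *For $y=\operatorname{Im}z>0$,*
$$
\max\Big\{D(z),\frac{S(z)}{1+4yS(z)}\Big\}\le\|R(z)\|\le\min\Big\{\frac1y,\ D(z)+\sqrt2\,S(z)\Big\}.
$$

*Proof.* *Step 1 (triangular form):* Order the root vectors along their Jordan chains and orthonormalize them. This gives an orthonormal basis $\{e_n\}\subset\operatorname{D}(T)$ in which $T$ is upper triangular, with diagonal entries $\lambda_n$. Choose the phases so that $c_n:=\sqrt h\,e_n(\ell)\ge0$. Green's formula $(T\phi,\psi)-(\phi,T\psi)=2ih\,\phi(\ell)\overline{\psi(\ell)}$ gives
$$
c_n^2=\operatorname{Im}\lambda_n,\qquad(Te_n,e_j)=2ic_jc_n\quad(j<n).
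$$
Put $s_n:=c_n^2/|\lambda_n+z|^2$. Fix $n$, write $R(z)e_n=\sum_{j\le n}x_je_j$, and set $t_j:=\sum_{l=j}^nc_lx_l$. Then $x_n=(\lambda_n+z)^{-1}$, and for $j<n$,
$$
x_j=-\frac{2ic_j\,t_{j+1}}{\lambda_j+z},\qquad t_j=\frac{\bar\lambda_j+z}{\lambda_j+z}\,t_{j+1},\qquad\Big|\frac{\bar\lambda_j+z}{\lambda_j+z}\Big|^2=1-4ys_j\le1 . \tag{5.1}
$$

*Step 2 (upper bound):* Since $|t_n|^2=s_n$, (5.1) gives $|x_j|^2\le4s_js_n$ for $j<n$. So the off-diagonal part of $R(z)$ has Hilbert–Schmidt norm at most $\sqrt2S$. The diagonal part has norm $D$. The bound $1/y$ is part of (4.1).

*Step 3 (lower bound):* Clearly $\|R(z)\|\ge D$. The functional $\tau(w):=\sqrt h\,(R(z)w)(\ell)$ satisfies $|\tau(w)|^2\le\operatorname{Im}(w,R(z)w)\le\|R(z)\|\|w\|^2$. Moreover, $\tau(e_n)=t_1$. By (5.1) and telescoping,
$$
\|R(z)\|\ge\sum_n|\tau(e_n)|^2=\sum_ns_n\prod_{j<n}(1-4ys_j)=\frac{1-\prod_j(1-4ys_j)}{4y}\ge\frac{1-e^{-4yS}}{4y}\ge\frac S{1+4yS}.\qquad∎
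$$

**Lemma 5.2.** *If $\operatorname{Re}z\ge0$ and $\operatorname{Im}z>0$, then $S(z)\le\pi(N+\frac12)D(z)$.*

*Proof.* On $\operatorname{span}\{e_1,\dots,e_p\}$ the operator $T$ has the matrix $T_p+i\,cc^\top$, where $c=(c_1,\dots,c_p)^\top$ and $T_p$ is the Hermitian matrix of the lossless form. By the min-max principle, $T_p$ has at most $N$ negative eigenvalues.

For real $t$,
$$
\prod_{n\le p}(\lambda_n-t)=\det(T_p-t)+i\,c^\top\operatorname{adj}(T_p-t)\,c,
$$
and the real part of this number is $\det(T_p-t)$. The continuous function $\varphi(t):=\sum_{n\le p}\arg(\lambda_n-t)$ tends to $0$ as $t\to-\infty$. Whenever $\varphi(t)\in\frac\pi2+\pi\mathbb Z$, the number $t$ is an eigenvalue of $T_p$. Hence $\varphi(0)\le\pi(N+\frac12)$ for every $p$. It remains to sum the inequalities
$$
\frac{\operatorname{Im}\lambda_n}{|\lambda_n+z|}\le\frac{\operatorname{Im}\lambda_n}{|\lambda_n+\operatorname{Re}z|}\le\arg(\lambda_n+\operatorname{Re}z)\le\arg\lambda_n .\qquad∎
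$$

Define
$$
\Phi(L):=\sup_{\zeta\in\Gamma_L}\min\Big\{\frac L{2\operatorname{Re}\zeta},\ \max_n\frac1{|\zeta^2-\beta_n^2|}+\sum_n\frac{|\operatorname{Im}\beta_n^2|}{|\zeta^2-\beta_n^2|^2}\Big\},
$$
$$
G(L):=\max_nG_n,\qquad G_n:=\frac{L^2}{(1+L|\beta_n|)(1+L\operatorname{Im}\beta_n)} .
$$

**Theorem 5.3.** *Consider the bent slab with arbitrary radii, arbitrary $\omega,\varsigma,L>0$ and real $\mathfrak n\in L^\infty$. Then*
$$
\max\Big\{1,\frac{k^2\Phi(L)}{84}\Big\}\le\mathcal C(L)\le2+39\,k^2\Phi(L) \tag{5.2}
$$
*and*
$$
\frac{k^2G(L)}{42}\le\mathcal C(L)\le2+270\,(N+1)\,k^2G(L). \tag{5.3}
$$

*Proof.* We have $S/(1+4yS)\ge\frac15\min\{S,1/y\}$. So Lemma 5.1 with $z=\zeta^2$ gives $\Phi/6\le M\le\sqrt2\,\Phi$, and (5.2) follows from Theorem 4.3.

For (5.3), write $\beta_n=-\nu+i\alpha$ with $\nu,\alpha>0$, and $\zeta=\xi+i\epsilon$ with $\xi\ge\epsilon=1/L$. Then $|\zeta+\beta_n|\ge\alpha+\epsilon$ and
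$$
|\zeta-\beta_n|^2\ge(\nu+\epsilon)^2+(\alpha-\epsilon)^2\ge(|\beta_n|-\epsilon)^2+\epsilon^2\ge\tfrac15(|\beta_n|+\epsilon)^2 .
$$
For the choice $\xi=\max\{\nu,\epsilon\}$ we also have $|\zeta+\beta_n|\le\sqrt2(\alpha+\epsilon)$ and $|\zeta-\beta_n|\le2(|\beta_n|+\epsilon)$. Hence
$$
G/3\le\sup_{\zeta\in\Gamma_L}D(\zeta^2)\le\sqrt5\,G .
$$
Lemmas 5.1 and 5.2 give $D(\zeta^2)\le\|R(\zeta^2)\|\le\sqrt2\,\pi(N+1)D(\zeta^2)$ on $\Gamma_L$. Since $27\sqrt{10}\,\pi<270$, Theorem 4.3 yields (5.3). ∎

**Remark 5.4 (comparison with (1.1)).** The analysis in [6] is based on the numbers $\gamma_n=1+L|\operatorname{Re}\beta_n|/(1+L\operatorname{Im}\beta_n)$. They satisfy $\gamma_n\le2+\min\{C_\beta,C'_\beta L\}$ by [6, Lem. 3.5]. Since $G_n\le\gamma_n/|\lambda_n|$, we obtain
$$
\mathcal C(L)\le2+\frac{270(N+1)k^2}{\min_n|\lambda_n|}\,\big(2+\min\{C_\beta,C'_\beta L\}\big),
$$
whatever the Jordan structure of $T$.

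**Remark 5.5.** One may ask whether $\mathcal C(L)$ is comparable to $1+k^2G(L)$ with numerical constants, as it would be for orthogonal modes. This is false. Theorem A.1 shows that the factor $N+1$ in (5.3) has the optimal order, so the sum in $\Phi$ cannot be dropped.

## 6 Stability analysis with a heterogeneous inlet region

We prolong a circular waveguide to $\Sigma\times(\theta_0,L)$ with $\theta_0<0$, and impose the Dirichlet condition at $\theta_0$. For $\theta<0$, the bounded real functions $q$ and $\sigma\ge0$ may depend on $\theta$. We still assume $|q|\le k^2$.

The resulting problem is well posed for every $L\ge0$. Indeed, (4.2) continues to hold, and uniqueness follows as in Lemma 3.2 after continuing the solution by $\mathcal E$. So for such coefficients the well-posedness hypothesis of [6, Thm. 6.1] is always satisfied. Let $\widetilde{\mathcal C}(L)$ denote the stability constant of the prolonged problem.

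**Lemma 6.1.** $\ k\,\|\mathcal Eg\|^2_{L^2(0,L;H)}\le22\,\mathcal C(L)\,\|g\|^2$.

*Proof.* Let $u=\mathcal Eg$. Test its equation with $\Xi u$, where $\Xi(0)=0$ and $\Xi'\in C_c^\infty(0,\infty)$. This gives $(u'(\theta),u(\theta))=-a_{(\theta,\infty)}(u,u)$ for a.e. $\theta$. By Lemma 4.1, $\|u(\theta)\|$ is therefore nonincreasing.

Put $\tau:=11\,\mathcal C(L)/k$. If $\tau\ge L$, the claim follows. Otherwise let $\chi_\tau(\theta):=\sin^2(\pi\theta/\tau)$ on $(0,\tau)$, extended by zero. Since $a_{(0,L)}(u,\chi_\tau v)=0$, we have
$$
a_L(\chi_\tau u,v)=2(\chi_\tau'u,v')_0+(\chi_\tau''u,v)_0\qquad\forall v\in X_L .
$$
With (4.3) and the monotonicity of $\|u(\theta)\|$, we conclude
$$
\frac{3\tau k^2}8\|u(\tau)\|^2\le\|\chi_\tau u\|_{1,k}^2\le\mathcal C(L)^2\,\frac{2\pi^2}\tau\Big(1+\frac{\pi^2}{k^2\tau^2}\Big)\|g\|^2 .
$$
As $\mathcal C(L)\ge1$, this gives $\|u(\tau)\|^2\le\frac12\|g\|^2$. Iteration yields $\int_0^\infty\|u\|^2d\theta\le2\tau\|g\|^2$. ∎

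**Theorem 6.2.** *For all $L>0$,*
$$
\tfrac1{380}\,\mathcal C(L)\le\widetilde{\mathcal C}(L)\le74\,\widetilde{\mathcal C}(0)\,\mathcal C(L).
$$

*Proof.* Lemma 4.2 and Step 3 of the proof of Theorem 4.3 apply unchanged to the prolonged problem. Hence $\widetilde{\mathcal C}(L)\ge\max\{1,k^2M(L)/14\}$, and the lower bound follows from Theorem 4.3.

Let $v\in H^1(\Sigma\times(\theta_0,0))$ vanish at $\theta_0$. Denote by $v^+$ and $v^-$ its continuations to $\theta>0$ by $\mathcal Ev(0)$ and by $\overline{\mathcal E\bar v(0)}$. We have $k\|v(0)\|^2\le2k\|v\|_0\|v'\|_0\le\|v\|_{1,k}^2$. So Lemma 6.1 gives
$$
k^2\|v^\pm\|^2_{L^2(\theta_0,L;H)}\le23\,\mathcal C(L)\|v\|^2_{1,k}. \tag{6.1}
$$

Let $u$ be the solution for a load $f\in L^2(\theta_0,L;H)$, and let $w$ be its restriction to $(\theta_0,0)$. Then $u=w^++u_D$, where $u_D$ solves (3.3) with load $f|_{\Omega_L}$ and vanishes for $\theta<0$. By the symmetry of the form, $a_{(0,\infty)}(u_D,v^-)=0$. Testing with $v^-$ therefore shows that $w$ solves the prolonged problem with $L=0$ and load $v\mapsto(f,v^-)_0$.

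Applying (6.1) twice, we get
$$
k^2\|u\|_0\le\big(1+23\,\widetilde{\mathcal C}(0)\big)\,\mathcal C(L)\,\|f\|_0 .
$$
Lemma 4.2 and $\widetilde{\mathcal C}(0),\mathcal C(L)\ge1$ complete the proof. ∎

## 7 Stability analysis for helical waveguides

We return to a general matrix $A$. The reflection $\theta\mapsto-\theta$ is no longer a symmetry, so the sine transform is not available.

By (3.1) and the analytic Fredholm theorem, $P_0(\zeta)^{-1}$ is meromorphic near the real axis and has a finite set $Z$ of real poles. Let $m$ be their maximal order, with $m=0$ if $Z$ is empty. Equivalently, $m$ is the maximal length of a Jordan chain of the lossless pencil at a real wavenumber.

**Theorem 7.1.** *Fix $\Sigma,A,q,\sigma,k$ and $\varsigma_0>0$. There are $c,C>0$ such that, for all $L\ge1$ and $0<\varsigma\le\varsigma_0$,*
$$
c\,\min\{L^m,\varsigma^{-1}\}\le\mathcal C(L)\le C\,\min\{L^m,\varsigma^{-1}\}.
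$$

*Proof.* Put $\Lambda:=\min\{L^m,\varsigma^{-1}\}$. All hidden constants are independent of $L$ and $\varsigma$. The isomorphism of Lemma 3.2 depends continuously on $\varsigma$. So for the upper bound we may assume that $\varsigma\le1$ is as small as needed.

In Steps 1–4, let $f\in L^2(0,L;H)$ and let $u$ solve (3.3). We extend $u$ by zero to $\theta<0$, write $\|\cdot\|_1$ for the norm of $H^1(\Omega_\infty)$, and set
$$
F^2:=\|f\|_0\|u\|_{H^1(\Omega_L)}+\Lambda\|f\|_0^2 .
$$
We will show that
$$
\|u\|^2_{H^1(\Omega_L)}\lesssim\Lambda F^2,\qquad\text{and hence}\qquad\|u\|_{H^1(\Omega_L)}\lesssim\Lambda\|f\|_0 . \tag{7.1}
$$

*Step 1 (the conormal derivative at the inlet):* Define $g$ by $\langle g,v(0)\rangle=a_{(0,\infty)}(u,v)-(f,v)_0$ for $v\in H^1(\Omega_\infty)$. Let $\hat u(\zeta)=\int_0^\infty e^{-i\zeta\theta}u\,d\theta$. The choice $v=e^{i\bar\zeta\theta}\psi$ gives
$$
P_\varsigma(\zeta)\hat u(\zeta)=\hat f(\zeta)+g \tag{7.2}
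$$
for $\operatorname{Im}\zeta<0$, and in the limit for a.e. real $\zeta$.

For $\tau>0$ let $w:=u-u(\cdot-\tau)\in X_\infty$. The Hermitian part $a^0$ of $a_{\mathbb R}$ is translation invariant. Therefore
$$
a^0(w,w)=2\operatorname{Re}a^0(u,w)=2\operatorname{Re}(f,w)_0+2\varsigma\operatorname{Im}\int b(u,w)\,d\theta .
$$
We have $|(f,w)_0|\lesssim\tau F^2$ and $\|w\|_0\lesssim\tau\|u\|_1$. Plancherel's theorem and the trace inequality $b(\phi,\phi)\lesssim\|\phi\|\|\phi\|_V$ give
$$
\Big|\operatorname{Im}\int b(u,w)\,d\theta\Big|\le\frac1{2\pi}\int|\sin(\tau\xi)|\,b(\hat u,\hat u)\,d\xi\lesssim\tau\|u\|_1^2 .
$$
Since $w=u$ on $\Omega_\tau$, it follows that
$$
\|u\|^2_{H^1(\Omega_\tau)}\lesssim a^0(w,w)+2k^2\|w\|_0^2\lesssim\tau\big(F^2+\varsigma\|u\|_1^2\big)+\tau^2\|u\|_1^2 .
$$
Insert $v=(1-\theta/\tau)_+\psi$ with $\psi\in V$ into the definition of $g$. Its norm satisfies $\|v\|_1\lesssim\tau^{-1/2}\|\psi\|+\tau^{1/2}\|\psi\|_V$. Letting $\tau\to0$, we find that $g\in H$ and
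$$
\|g\|^2\lesssim F^2+\varsigma\|u\|_1^2 .
$$

*Step 2 (a global bound):* The imaginary part of (3.3) with $v=u$ gives $\varsigma\int b(u,u)\,d\theta\lesssim F^2$. Apply (3.2) to $\hat u(\xi)$ and integrate over $\xi$, using (7.2) and $\|g\|^2_{\xi,*}\lesssim\|g\|^2/(1+\xi^2)$. This gives
$$
\|u\|_1^2\lesssim\|f\|_0^2+\|g\|^2+F^2/\varsigma\lesssim F^2/\varsigma+\varsigma\|u\|_1^2 .
$$
For small $\varsigma$ we absorb the last term and obtain
$$
\varsigma\|u\|_1^2+\|g\|^2\lesssim F^2 . \tag{7.3}
$$
This proves (7.1) if $\Lambda=1/\varsigma$. In Steps 3 and 4 we therefore assume $\varsigma L^m\le1$, so that $\Lambda=L^m$.

*Step 3 (splitting):* Fix $\delta\in(0,1)$ such that the strip $|\operatorname{Im}\zeta|\le\delta$ contains no nonreal pole and the closed discs of radius $\delta$ around the points of $Z$ are disjoint. In this strip, with $\xi=\operatorname{Re}\zeta$,
$$
\|P_0(\zeta)^{-1}\psi\|_\xi\lesssim\big(1+\operatorname{dist}(\zeta,Z)^{-m}\big)\|\psi\|_{\xi,*}. \tag{7.4}
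$$
By (7.2), $\hat u=w_f+w_g+w_b$, where
$$
w_f:=P_0^{-1}\hat f,\qquad w_g:=P_0^{-1}g,\qquad w_b:=-i\varsigma P_0^{-1}B\hat u .
$$
For $0<\eta\le\delta$ let $[w]_\eta^2:=\int_{\mathbb R}\|w(\xi-i\eta)\|_\xi^2\,d\xi$. By Plancherel's theorem, (7.3) and (7.4),
$$
[\hat u]_\eta\lesssim\varsigma^{-1/2}F,\qquad[w_f]_\eta\lesssim\eta^{-m}\|f\|_0,\qquad[w_b]_\eta\lesssim\eta^{-m}\varsigma^{1/2}F . \tag{7.5}
$$
Put $\epsilon:=\delta/L$. Then $\|u\|_{H^1(\Omega_L)}\lesssim[\hat u]_\epsilon$ and $[w_f]_\epsilon+[w_b]_\epsilon\lesssim L^{m/2}F$. It remains to prove the same bound for $[w_g]_\epsilon$.

Outside the discs we have $\|w_g\|_\xi\lesssim F(1+\xi^2)^{-1/2}$, which is square integrable. In the disc around $\xi_0\in Z$,
$$
w_g(\zeta)=\sum_{l=1}^m\frac{g_l}{(\zeta-\xi_0)^l}+O(F),\qquad\|g_l\|_V\lesssim F .
$$
Since $\int|\xi-i\epsilon|^{-2l}d\xi\lesssim L^{2l-1}$, it suffices to show
$$
\|g_l\|_V\lesssim L^{(m+1)/2-l}F,\qquad l=1,\dots,m. \tag{7.6}
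$$
For $l\le(m+1)/2$ this is clear.

*Step 4 (the remaining Laurent coefficients):* On the circle $|\zeta-\xi_0|=\epsilon$ we have $\|\hat f\|\lesssim L^{1/2}\|f\|_0$, and hence $\|w_f\|_V\lesssim L^{(m+1)/2}F$. By Cauchy's estimates, the coefficients $f_l$ of the principal part of $w_f$ obey the bound in (7.6). By the maximum principle, the regular part of $w_f$ is $O(L^{(m+1)/2}F)$ inside the circle.

Now take $\eta:=\delta\varsigma^{1/m}/2\le\epsilon/2$. By (7.5),
$$
[w_f+w_g]_\eta\le[\hat u]_\eta+[w_b]_\eta\lesssim\eta^{-m/2}F .
$$
Restrict this estimate to the segment $\zeta=\xi_0+\eta(s-i)$, $|s|\le1$, which lies inside the circle. Subtracting the regular parts and using $L\lesssim1/\eta$, we get
$$
\int_{-1}^1\Big\|\sum_{l=1}^m\frac{f_l+g_l}{\eta^l(s-i)^l}\Big\|_V^2\,ds\lesssim\eta^{-(m+1)}F^2 .
$$
The functions $(s-i)^{-l}$ are linearly independent in $L^2(-1,1)$. Hence $\|f_l+g_l\|_V\lesssim\eta^{l-(m+1)/2}F$. For $l>(m+1)/2$ this implies (7.6), because $\eta\le1/L$. So (7.1) is proved.

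*Step 5 (general loads):* Let $\|f\|_{X_L'}=1$, and let $u_+\in X_\infty$ solve the coercive problem
$$
a_{(0,\infty)}(u_+,v)+2k^2(u_+,v)_0=f(v|_{\Omega_L}).
$$
Then $\|u_+\|_1\lesssim1$. Let $E_j$ be the squared $H^1$-norm of $u_+$ on $\{\theta>L+j\}$. Test with $\chi u_+$, where $\chi$ rises linearly from $0$ to $1$ on $[L+j,L+j+1]$ and is constant on either side. The real part gives $E_{j+1}\lesssim E_j-E_{j+1}$. Thus $E_j\lesssim e^{-2c'j}$ for some $c'>0$.

The difference $u-u_+$ solves the problem on $\Omega_\infty$ with load $2k^2u_+$. Split this load into its parts on $(0,L)$ and on the intervals $(L+j-1,L+j)$, $j\ge1$. Applying (7.1) with the lengths $L+j$ gives
$$
\|u-u_+\|_{H^1(\Omega_L)}\lesssim\sum_{j\ge0}(1+j)^m\Lambda\,e^{-c'j}\lesssim\Lambda .
$$
This proves the upper bound.

*Step 6 (lower bound):* As in Lemma 4.2, $\mathcal C(L)\ge1$. So we may assume that $m\ge1$ and that $L$ is large. Choose $\xi_0\in Z$ and $\psi\in V'$ such that $(\zeta-\xi_0)^mP_0(\zeta)^{-1}\psi$ does not vanish at $\xi_0$. Let $\Psi(\zeta)$ be its Taylor polynomial of degree $m-1$ at $\xi_0$. Then the polynomial $P_0(\zeta)\Psi(\zeta)$ is divisible by $(\zeta-\xi_0)^m$.

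Fix $0\ne\chi\in C_c^\infty(0,1)$ and set $u:=\Psi(-i\partial_\theta)\big(e^{i\xi_0\theta}\chi(\theta/L)\big)$. Each factor $-i\partial_\theta-\xi_0$ gains a factor $1/L$. Hence $\|u\|_{1,k}\sim L^{1/2}$, and
$$
\|a_L(u,\cdot)\|_{X_L'}\lesssim\|P_\varsigma(-i\partial_\theta)u\|_{L^2(0,L;V')}\lesssim(L^{-m}+\varsigma)L^{1/2}.\qquad∎
$$

**Remark 7.2 (the value of $m$).** Let $q=\omega^2q_1$ with $\inf q_1>0$. For real $\xi$, consider $P_0(\xi)\phi=0$ as a selfadjoint eigenvalue problem for $\omega^2$. Its eigenvalues form a locally finite family of real analytic branches $\mu_j(\xi)\gtrsim\xi^2$, see [10, Ch. VII, §§3–4]. The number $m$ is the highest order of a zero of the functions $\mu_j-\omega^2$. No branch is constant, so the critical values form a discrete set. For all other frequencies $m\le1$, and Theorem 7.1 gives $\mathcal C(L)\le CL$ uniformly as $\varsigma\to0$.

## A Jordan chains of arbitrary length

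Multiple modal eigenvalues have been found for special *complex* impedance constants, see [2] and [6, App. C]. We show that a suitable refractive index produces chains of any length for any given *real* $\varsigma>0$.

The construction approximates a dissipative Jacobi matrix with prescribed spectrum, cf. [1], by a layered medium. The layers are arranged like the coupled resonator filters of microwave engineering [3].

**Theorem A.1.** *Fix $r_1,r_2,\omega,\varsigma$ and $J\in\mathbb N$. There is a positive $\mathfrak n$, with $r^2\mathfrak n$ piecewise constant, for which the operator (4.4) has a Jordan chain of length $J$. Moreover, $\mathfrak n$ and $L$ can be chosen such that $k^2G(L)$ is arbitrarily large and*
$$
N+1\le6J,\qquad\mathcal C(L)\ge\frac{J}{1680}\,k^2G(L).
$$

*Proof.* *Step 1 (a recursion):* For $c\in\mathbb C^J$ let $p_c(w):=(w-i)^J+\sum_{j=0}^{J-1}c_j(w-i)^j$. Restrict $c$ to a closed ball around $0$ on which all zeros of $p_c$ lie in the open upper half-plane.

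By the Hermite–Biehler theorem, $p_c=\Pi_J-i\gamma\Pi_{J-1}$, where $\gamma>0$ and $\Pi_J,\Pi_{J-1}$ are real monic polynomials with real, strictly interlacing zeros. Euclid's algorithm then gives
$$
\Pi_j=(w-b_j)\Pi_{j-1}-a_{j-1}^2\Pi_{j-2},\qquad j=1,\dots,J,
$$
with $\Pi_0=1$, $\Pi_{-1}=0$, $a_0=1$, $a_j>0$ and $b_j\in\mathbb R$. The numbers $a_j,b_j,\gamma$ depend continuously on $c$.

*Step 2 (the layers):* Let $\eta>0$ be small. Put $\tau:=\ell/(2J)$, $\mu:=2\pi^2\eta/\tau^3$ and $\kappa_0^2:=h/(\gamma\eta)$. From left to right, divide $(0,\ell)$ into:

- a first layer with $q=0$, which takes up the length not used by the others;
- for each $j=1,\dots,J$, a layer of thickness $\pi a_{j-1}\eta/2$ with $q=(a_{j-1}\eta)^{-2}$, followed by a layer of thickness $\tau$ with $q=(\pi/\tau)^2-\mu b_j$;
- a last layer of thickness $\pi/(2\kappa_0)$ with $q=\kappa_0^2$.

Let $\phi$ solve $-\phi_{xx}-q\phi=\mu w\phi$ with $\phi(0)=\eta$ and $\phi_x(0)=0$. Across a layer of thickness $t$, the vector $Y:=(\phi/\eta,\phi_x)^\top$ is multiplied by
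$$
\begin{pmatrix}\cos\kappa t&(\eta\kappa)^{-1}\sin\kappa t\\-\eta\kappa\sin\kappa t&\cos\kappa t\end{pmatrix},\qquad\kappa^2=q+\mu w .
$$
All limits below are for $\eta\to0$, uniformly in $c$ and for $|w|\le J^2+1$. After the first layer, $Y\to(1,0)^\top$. The matrices of the $j$-th pair of layers converge to
$$
\begin{pmatrix}0&a_{j-1}\\-1/a_{j-1}&0\end{pmatrix}\qquad\text{and}\qquad-\begin{pmatrix}1&w-b_j\\0&1\end{pmatrix}.
$$
Applied in this order, they map $(\Pi_{j-1},\Pi_{j-2})^\top$ to $a_{j-1}^{-1}(\Pi_j,\Pi_{j-1})^\top$.

In the last layer, $\cos\kappa t=O(\eta^2)$. If $Y$ is the vector entering this layer, then
$$
\phi_x(\ell)+ih\phi(\ell)=-\kappa_0\eta\,\big(Y_1-i\gamma Y_2+o(1)\big).
$$
Consequently,
$$
F_{\eta,c}(w):=-\frac{a_0\cdots a_{J-1}}{\kappa_0\eta}\big(\phi_x(\ell)+ih\phi(\ell)\big)\longrightarrow p_c(w).
$$
The eigenvalues of $T$ are exactly the numbers $\mu w$ with $F_{\eta,c}(w)=0$.

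*Step 3 (exact multiplicity):* Let $\Theta_\eta(c)\in\mathbb C^J$ collect the first $J$ Taylor coefficients of $F_{\eta,c}$ at $w=i$. The map $c\mapsto c-\Theta_\eta(c)$ is continuous and tends to $0$ uniformly. For small $\eta$, Brouwer's theorem gives a fixed point $c_\eta$, and $c_\eta\to0$.

Thus $F_{\eta,c_\eta}$ has a $J$-fold zero at $i$. By Rouché's theorem it has no further zero in $|w|\le J^2+1$. The functions $\mu^{-j}\partial_w^j\phi/j!$, $0\le j<J$, evaluated at $w=i$, form a Jordan chain.

Finally, replace $q$ by $q+\mu>0$. The chain now belongs to $\lambda_*=\mu(i-1)$, and all other eigenvalues satisfy $|\lambda_n|\ge J^2\mu$.

*Step 4 (the stability constant):* Take $L:=J/\sqrt\mu$. For $\lambda_n=\lambda_*$ we have $|\beta_n|=2^{1/4}\sqrt\mu$ and $\operatorname{Im}\beta_n=|\beta_n|\sin(\pi/8)$, so $1/(4\mu)\le G_n\le2/\mu$. For the other eigenvalues, $G_n\le L/|\beta_n|\le1/\mu$. Hence $G(L)\le2/\mu$, and $k^2G(L)\to\infty$ as $\eta\to0$.

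At the point $\zeta=\sqrt\mu\,(1+i/J)\in\Gamma_L$ we have $|\lambda_*+\zeta^2|^2\le10\mu^2$ and $L/(2\operatorname{Re}\zeta)=J/(2\mu)$. Therefore $\Phi(L)\ge J/(10\mu)\ge JG(L)/20$, and (5.2) gives the lower bound for $\mathcal C(L)$.

To bound $N$, we use Neumann bracketing. Each of the $J$ layers of thickness $\tau$ contributes at most two negative eigenvalues, and each of the other $J+2$ layers contributes at most one. So $N\le3J+2$. ∎
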